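\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\overline{\mathsf{D}}}
\newcommand{\Te}{\mathsf{T}_e}
\newcommand{\He}{\mathsf{H}_e}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Algorithmic Cheeger Inequalities for the\\ Directed Hypergraph Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Tang, Wu and Zhang proved the Cheeger inequality $\gamma_2/2\le\phi_H\le2\sqrt{\gamma_2}$ between the expansion $\phi_H$ of a directed hypergraph and the second eigenvalue $\gamma_2$ of its non-linear diffusion operator. Their theorem gives no way to compute the eigenvector or the cut. We prove an algorithmic version with optimal exponents.

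1. For every directed hypergraph on $n$ vertices, with edges of any size, we find in randomized polynomial time a vector with Rayleigh quotient $O(\min\{\gamma_2\log n,\ \gamma_2^{1/2},\ \phi_H^{2/3}\})$ and a cut with expansion $O(\phi_H^{1/2})$.

2. Under the Small-Set Expansion Hypothesis, all the bounds that do not involve $n$ are optimal up to absolute constants, already for directed graphs. More generally, we give matching upper and lower bounds for every edge size and every pair of promised bounds on $\gamma_2$ and $\phi_H$.

We also replace $\phi_H\le2\sqrt{\gamma_2}$ by the sharp inequality $\gamma_2\ge1-\sqrt{1-\phi_H^2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In an undirected graph, Cheeger's inequality~\cite{AM85,Alo86} ties edge expansion to the second eigenvalue of the normalized Laplacian. It is also an algorithm: an eigenvector can be computed, and one of its level sets is a sparse cut. The inequality has been carried over to undirected hypergraphs~\cite{Lou15,CLTZ18}, to directed graphs~\cite{Yos16}, and to directed hypergraphs~\cite{CTWZ17}. In these settings the Laplacian is non-linear, and the algorithm is lost. We ask how much of it can be recovered.

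\hd{Directed Hypergraphs.}
A directed hypergraph $H=(V,E,w)$ has $n\ge2$ vertices. An edge $e$ has a weight $w_e>0$, a non-empty tail $\Te\subseteq V$ and a non-empty head $\He\subseteq V$, which may intersect. Its size is $|e|:=|\Te\cup\He|$. Undirected hyperedges have $\Te=\He$, and arcs of a directed graph have $|\Te|=|\He|=1$. The weight $\omega_u$ of a vertex is the total weight of the edges containing it, which we assume is positive.

\hd{Expansion and the Second Eigenvalue.}
Let $\partial^+S$ be the set of edges whose tail meets $S$ and whose head meets $V\setminus S$, and let $\partial^-S:=\partial^+(V\setminus S)$. Call $S$ \emph{admissible} if $0<\omega(S)\le\omega(V)/2$. Define
\[
\phi(S):=\frac{\min\{w(\partial^+S),w(\partial^-S)\}}{\omega(S)},\qquad \phi_H:=\min_{S\text{ admissible}}\phi(S).
\]
For $f\in\R^V$, put $\Delta_e(f):=\max_{u\in\Te}f_u-\min_{v\in\He}f_v$, and write $[t]^+:=\max\{t,0\}$. Call $f\ne0$ \emph{centered} if $\sum_u\omega_uf_u=0$. The discrepancy ratio and its minimum are
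\[
\D(f):=\frac{\sum_ew_e([\Delta_e(f)]^+)^2}{\sum_u\omega_uf_u^2},\qquad \gamma_2:=\min_{f\text{ centered}}\D(f).
\]
Chan, Tang, Wu and Zhang~\cite{CTWZ17} showed that $\D$ is the Rayleigh quotient of their diffusion operator. Their Theorem~1.2 states that $\gamma_2$ is an eigenvalue of this operator and that
\begin{equation}\label{eq:source}
\gamma_2/2\le\phi_H\le2\sqrt{\gamma_2}.
\end{equation}

\subsection{Our Contributions and Techniques}

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. For $r\ge2$, define
\[
\sB_r(\gamma,\vp):=\frac1r\min\Big\{1,\ \sqrt{r\gamma}\,\ln r,\ (r\vp\ln r)^{2/3}\Big\},\qquad
\sA_r(\vp):=\frac1r\min\Big\{1,\ \sqrt{r\vp\ln r}\Big\}.
\]

\hd{(1) A Cheeger Inequality That Can Be Computed.}

\begin{theorem}[Algorithmic Cheeger Inequality (Section~\ref{sec:alg})]\label{th:alg}
Let $H$ be a directed hypergraph, and let $r\ge2$ be an integer such that every edge has size $1$ or size at least $r$. There are numbers $\Lambda_1,\Lambda_2$, computable by semidefinite programming, such that
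\[
\Lambda_2\le\gamma_2\le C\min\{\Lambda_2\log n,\ \sB_r(\Lambda_2,\Lambda_1)\},\qquad
\Lambda_1\le\phi_H\le C\,\sA_r(\Lambda_1).
\]
A centered vector $f$ and an admissible set $S$ for which $\D(f)$ and $\phi(S)$ satisfy these upper bounds can be found in randomized polynomial time. In particular, since $r=2$ is always allowed, for every $H$ we obtain
\[
\D(f)\le C\min\big\{\gamma_2\log n,\ \gamma_2^{1/2},\ \phi_H^{2/3}\big\},\qquad \phi(S)\le C\phi_H^{1/2}.
\]
\end{theorem}

\hd{Proof Intuition.}
We embed the level sets of $f^2$ as vectors $x_u$. The one-sided difference $[f_u-f_v]^+$ then becomes $\langle x_u,x_u-x_v\rangle/\|x_u\|$, whose square is convex in the Gram matrix. If the lengths $\|x_u\|$ vary, they already form a good solution. Otherwise we add a multiple of a convex potential to a Gaussian projection. The potential absorbs the Gaussian fluctuation on edges that are long but point in the free direction.

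\hd{(2) Optimality for All Parameters.}
The Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS10} is recalled in Section~\ref{sec:hard}.

\begin{theorem}[Optimality (Section~\ref{sec:hard})]\label{th:hard}
Assume SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. There is an absolute constant $c>0$ with the following property. For all fixed $r\ge2$ and $\gamma,\vp>0$, neither task below can be solved in randomized polynomial time on directed hypergraphs whose edges all have size $r$.
\begin{enumerate}
\item Given that $\gamma_2\le\gamma$ and $\phi_H\le\vp$, find a centered $f$ with $\D(f)\le c\,\sB_r(\gamma,\vp)$.
\item Given that $\phi_H\le\vp$ and $\gamma_2\le r\vp^2$, find an admissible $S$ with $\phi(S)\le c\,\sA_r(\vp)$.
\end{enumerate}
For $r=2$ this holds on directed graphs.
\end{theorem}

The table compares polynomial-time guarantees that are independent of $n$, up to constant factors. The column for~\cite{LTW23} lists what follows from the cut found there together with~\eqref{eq:source}. By Theorem~\ref{th:hard}, each entry of the last column is optimal.

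\begin{center}
\begin{tabular}{ll|ccc}
Promise & Output & Undirected graphs & Directed graphs & Directed hypergraphs\\
 & & (classical) & \cite{LTW23} & (this paper)\\ \hline
$\gamma_2\le\gamma$ & $\D(f)$ & $\gamma$ & $\gamma^{1/4}\log^{1/2}(1/\gamma)$ & $\gamma^{1/2}$\\
$\phi_H\le\vp$ & $\D(f)$ & $\vp$ & $\vp^{1/2}\log^{1/2}(1/\vp)$ & $\vp^{2/3}$\\
$\gamma_2\le\gamma$ & $\phi(S)$ & $\gamma^{1/2}$ & $\gamma^{1/4}\log^{1/2}(1/\gamma)$ & $\gamma^{1/4}$\\
$\phi_H\le\vp$ & $\phi(S)$ & $\vp^{1/2}$ & $\vp^{1/2}\log^{1/2}(1/\vp)$ & $\vp^{1/2}$
\end{tabular}
\end{center}

Thus directions cost a second square root: one is lost in finding the vector, and another in rounding it to a cut. By contrast, $\gamma_2$ has a constant-factor approximation in undirected hypergraphs of bounded edge size~\cite{CLTZ18}.

\hd{Proof Intuition.}
A vertex of the hard instance is a multiset of particles. The particles walk on a given graph, grow older, and are occasionally reborn. If the graph has a small non-expanding set, the age of the oldest particle in that set rises in small steps and falls in rare large ones. A directed energy can ignore the falls, so $\gamma_2$ is very small. If all small sets expand, every cut obeys a Gaussian isoperimetric bound. Letting the particles age only once in $L$ steps gives the exponent $2/3$.

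\hd{(3) The Sharp Form of the Inequality.}
It is remarked in~\cite{CTWZ17} that~\eqref{eq:source} is weaker than the inequality for undirected graphs. The classical argument (see~\cite[Chapter~2]{Chu97}) adapts to remove this loss.

\begin{proposition}[Sharp Cheeger Inequality (Section~\ref{sec:level})]\label{prop:sharp}
Every directed hypergraph satisfies $\gamma_2\ge1-\sqrt{1-\phi_H^2}$, and hence $\phi_H\le\sqrt{2\gamma_2}$. For each $\vp\in(0,1)$, the infimum of $\gamma_2$ subject to $\phi_H\ge\vp$ equals $1-\sqrt{1-\vp^2}$.
\end{proposition}

\hd{Remarks.}
We do not know how to prove Theorem~\ref{th:hard} without SSEH. The factor $\log n$ in Theorem~\ref{th:alg} is tight for our relaxation, but we prove no hardness in terms of $n$.

\subsection{Related Work}

\noindent\emph{Approximating the Eigenvalue.}
For undirected hypergraphs with largest edge size $k$, the ratio $O(\log k)$ is achievable, and it is optimal under SSEH~\cite{LRV13,Lou15,CLTZ18}. For directed inputs, the closest work is Yoshida's algorithm for submodular transformations~\cite{Yos19}. Its stated ratio is $O(\log k\cdot\log(k|E|))$ for directed hypergraphs, and $O(\log n)$ for directed graphs. We obtain $O(\log n)$ for all edge sizes. The bounds $\gamma_2^{1/2}$ and $\phi_H^{2/3}$ and their optimality appear to be new even for directed graphs.

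\smallskip\noindent\emph{Approximating the Expansion.}
Lau, Tung and Wang~\cite{LTW23} use reweighted eigenvalues to find cuts of expansion $O(\sqrt{\phi_H\log(1/\phi_H)})$ in directed graphs and $O(\sqrt{\phi_H\log k})$ in undirected hypergraphs. Louis and Makarychev~\cite{LM16} obtain the bound $O(\sA_r(\phi_H))$ for regular $r$-uniform undirected hypergraphs. An $O(\sqrt{\log n})$-approximation of $\phi_H$ is known for directed graphs~\cite{ACMM05} and directed hypergraphs~\cite{CS18}.

\smallskip\noindent\emph{Sources of Our Techniques.}
The constraints of our relaxation are close to those in~\cite{LM16}. The directed distance and the median step in Lemma~\ref{lem:logn} come from~\cite{ACMM05}. Combinations of a Gaussian projection with a deterministic term appear in~\cite{CMM09,Yos19,LTW23}. Reductions through unordered tuples of vertices are due to~\cite{RS10,RST12}. Square-root hardness for undirected expansion is proved in~\cite{RST12}, and with the logarithmic factor in~\cite{LRV13,CLTZ18}. The new feature of the second part of Theorem~\ref{th:hard} is the additional promise on $\gamma_2$. Lemma~\ref{lem:stab} is a variant of a stability theorem of Isaksson and Mossel~\cite{IM12}. We prove it by the induction of De, Mossel and Neeman~\cite{DMN13}, with the Gaussian function studied in~\cite{Nee14}. Small-set expansion is related to hypercontractivity in~\cite{BBH12}, and Lemma~\ref{lem:third} uses an elementary form of that relation.

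\hd{Paper Organization.}
Section~\ref{sec:level} collects facts about level sets and proves Proposition~\ref{prop:sharp}. Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:hard} gives the reduction, whose soundness is proved in Section~\ref{sec:sound}.

\section{Level Sets and the Sharp Inequality}\label{sec:level}

\noindent\textbf{Notation.}
For $p\in\{1,2\}$, let $\En_p(f):=\sum_ew_e([\Delta_e(f)]^+)^p$ and $\|f\|_p^p:=\sum_u\omega_u|f_u|^p$. Let $\Var(f):=\min_t\|f-t\|_2^2$. For non-constant $f$, the ratio $\Db(f):=\En_2(f)/\Var(f)$ is the discrepancy ratio of the centered translate of $f$. Medians are taken with respect to $\omega$.

Scaling $w$ changes none of our ratios, so in Sections~\ref{sec:level} and~\ref{sec:alg} we take $\omega(V)=1$. Exchanging all tails and heads gives the \emph{reverse} of $H$. This replaces $\En_p(f)$ by $\En_p(-f)$ and preserves $\gamma_2$ and $\phi(\cdot)$.

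An edge lies in $\partial^+\{f>t\}$ exactly when $\min_{\He}f\le t<\max_{\Te}f$. Hence
\begin{equation}\label{eq:coarea}
\En_1(f)=\int_\R w(\partial^+\{f>t\})\,dt.
\end{equation}

\begin{lemma}[Level Sets]\label{lem:level}
Let $f$ be non-constant with median $m$.
\begin{enumerate}
\item[(a)] $\Var(f)\ge\frac12\|f-m\|_2^2$.
\item[(b)] Some admissible set $S$ of the form $\{f>t\}$ or $\{f\le t\}$ has $\phi(S)\le\En_1(f)/\|f-m\|_1$.
\item[(c)] Some non-zero $g\in\{[f-m]^+,[m-f]^+\}$ satisfies $\min\{\En_2(g),\En_2(-g)\}\le\Db(f)\|g\|_2^2$. Its support is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_1:=[f-m]^+$ and $g_2:=[m-f]^+$. Their supports have weight at most $1/2$. By Cauchy--Schwarz, the mean of $f-m$ has absolute value at most $\max_i\|g_i\|_1\le\|f-m\|_2/\sqrt2$, which gives (a).

Part (b) follows from~\eqref{eq:coarea} and the identity $\int\min\{\omega(f>t),\omega(f\le t)\}\,dt=\|f-m\|_1$.

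For (c), $g_1$ and $-g_2$ are non-decreasing functions of $f$ with sum $f-m$. Thus $[\Delta_e(f)]^+=[\Delta_e(g_1)]^++[\Delta_e(-g_2)]^+$, and so $\En_2(f)\ge\En_2(g_1)+\En_2(-g_2)$. Also $\Var(f)\le\|g_1\|_2^2+\|g_2\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By Lemma~\ref{lem:level}(c), after possibly reversing $H$, there is $g\ge0$ with admissible support, $\|g\|_2=1$ and $\lambda:=\En_2(g)\le\gamma_2$. Let $a_e:=\max_{\Te}g$ and $b_e:=\min_{\He}g$, and sum only over edges with $a_e>b_e$. The two values are attained at distinct vertices of $e$, so $\sum w_e(a_e^2+b_e^2)\le1$. Hence $\sum w_e(a_e+b_e)^2\le2-\lambda$. Lemma~\ref{lem:level}(b) and Cauchy--Schwarz give
\[
\phi_H\le\En_1(g^2)=\sum w_e(a_e-b_e)(a_e+b_e)\le\sqrt{\lambda(2-\lambda)}.
\]
Therefore $\gamma_2\ge\lambda\ge1-\sqrt{1-\phi_H^2}$.

For sharpness, write $\vp=(1-\theta)/(1+\theta)$. Take the undirected path on $\{-k,\dots,k\}$ in which $\{i,i+1\}$ and $\{-i,-i-1\}$ have weight $\theta^i$ for $0\le i<k$ (before scaling). The set $\{i+1,\dots,k\}$ has weight at most $\theta^i/\vp$. Considering the innermost vertex on each side shows that every $S\not\ni0$ has cut weight at least $\vp\,\omega(S)$. Thus $\phi_H\ge\vp$. Let $f_0=0$ and $f_{\pm i}=\pm\theta^{-i/2}$ for $i\ge1$. As $k\to\infty$, we have $\D(f)\to(1-\sqrt\theta)^2/(1+\theta)=1-\sqrt{1-\vp^2}$.
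\end{proof}

\section{Approximating the Eigenvalue and the Expansion}\label{sec:alg}

This section proves Theorem~\ref{th:alg}. Edges of size $1$ affect only the vertex weights, so we omit them from $E$. Then $r\,w(E)\le\sum_ew_e|e|\le1$.

\subsection{The Relaxation}

For vectors $(x_u)_{u\in V}$ in a Hilbert space, put $\rho_u:=\|x_u\|$ and
\[
d(u,v):=\langle x_u,x_u-x_v\rangle=\tfrac12\big(\|x_u-x_v\|^2+\rho_u^2-\rho_v^2\big).
\]
Call $x$ \emph{feasible} if the squared distances $\|x_u-x_v\|^2$ satisfy the triangle inequality and
\[
\sum_u\omega_u\rho_u^2=1,\qquad\Big\|\sum_u\omega_ux_u\Big\|^2\le\frac12,\qquad d(u,v)\ge0\quad\text{for all }u,v.
\]
In this case $d$ also satisfies the triangle inequality. Moreover, by $d(v,u)\ge0$ and by Cauchy--Schwarz respectively,
\begin{equation}\label{eq:d}
d(u,v)\ge\rho_u^2-\rho_v^2,\qquad d(u,v)\ge\rho_u(\rho_u-\rho_v).
\end{equation}
With the convention $0/0=0$, define
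\[
\Lambda_1(x):=\sum_ew_e\max_{u\in\Te,\,v\in\He}d(u,v),\qquad
\Lambda_2(x):=\frac14\sum_ew_e\max_{u\in\Te,\,v\in\He}\frac{d(u,v)^2}{\rho_u^2}.
\]
Let $\Lambda_p$ be the minimum of $\Lambda_p(x)$ over feasible $x$ and over $H$ and its reverse. Each minimization is a semidefinite program in the Gram matrix, because $t\ge d(u,v)^2/\rho_u^2$ is equivalent to $\left(\begin{smallmatrix}t&d(u,v)\\d(u,v)&\rho_u^2\end{smallmatrix}\right)\succeq0$. As usual, we ignore the exponentially small numerical error in solving it.

\begin{lemma}[Validity of the Relaxation]\label{lem:relax}
We have $\Lambda_1\le\phi_H$ and $\Lambda_2\le\gamma_2$.
\end{lemma}

\begin{proof}
Let $g\ge0$ have admissible support and $\|g\|_2=1$. Let $x_u\in L^2(\R)$ be the indicator of $[0,g_u^2]$. Then $\rho_u=g_u$, $\|x_u-x_v\|^2=|g_u^2-g_v^2|$, and
\[
\Big\|\sum_u\omega_ux_u\Big\|^2=\int_0^\infty\omega(g^2>t)^2\,dt\le\frac12,\qquad d(u,v)=[g_u^2-g_v^2]^+\le2g_u[g_u-g_v]^+.
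\]
So $x$ is feasible, $\Lambda_1(x)=\En_1(g^2)$ and $\Lambda_2(x)\le\En_2(g)$. For $\Lambda_1$, take $g$ proportional to the indicator of an optimal set. For $\Lambda_2$, take $g$ from Lemma~\ref{lem:level}(c) applied to a minimizer of $\D$. In each case reverse $H$ if necessary.
\end{proof}

\begin{lemma}[Rounding by Lengths]\label{lem:length}
Let $x$ be feasible with $\Var(\rho)\ge1/200$. Then $\Db(\rho)\le C\min\{\Lambda_1(x),\Lambda_2(x)\}$, and we can find an admissible $S$ with $\phi(S)\le C\Lambda_1(x)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:d}, we have $\En_2(\rho)\le4\Lambda_2(x)$ and $\En_2(\rho)\le\En_1(\rho^2)\le\Lambda_1(x)$. If $m\ge0$ is a median of $\rho$, then $\|\rho^2-m^2\|_1\ge\|\rho-m\|_2^2\ge1/200$. Apply Lemma~\ref{lem:level}(b) to $\rho^2$.
\end{proof}

\subsection{Rounding When the Lengths Are Concentrated}

In this subsection $x$ is feasible and $\Var(\rho)<1/200$. With $\bar\rho:=\sum_u\omega_u\rho_u\le1$, we have
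\begin{equation}\label{eq:conc}
\sum_u\omega_u(\rho_u-1)^2=2(1-\bar\rho)\le2(1-\bar\rho^2)\le\frac1{100}.
\end{equation}
Let $y_u:=x_u/\max\{1,\rho_u\}$ be the projection of $x_u$ onto the unit ball. The standard deviation of $x$ under $\omega$ is at least $1/\sqrt2$. By~\eqref{eq:conc}, that of $y$ is at least $1/\sqrt2-0.1>0.6$. Hence $\sum_{u,v}\omega_u\omega_v\|y_u-y_v\|^2\ge0.72$. Since $\|y_u-y_v\|^2\le4$, it follows that
\begin{equation}\label{eq:far}
(\omega\times\omega)\{(u,v):\|y_u-y_v\|\ge1/2\}\ge1/10.
\end{equation}

\begin{lemma}[Gaussian Rounding with a Potential]\label{lem:gauss}
Given $K>0$, we can find in polynomial time, with probability at least $c$, a vector $f$ and an admissible set $S$ such that
\[
\Db(f)\le C\Big(\frac{\ln^2r}{rK^2}+\min\{K^2\Lambda_2(x),K\Lambda_1(x)\}\Big),\qquad
\phi(S)\le C\Big(\frac{\ln r}{rK}+K\Lambda_1(x)\Big).
\]
\end{lemma}

\begin{proof}
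Let $\Theta_u:=\langle x_u,y_u\rangle-\frac12\|y_u\|^2$. The function $y\mapsto\langle x_v,y\rangle-\frac12\|y\|^2$ is $1$-strongly concave, and its maximum on the unit ball is attained at $y_v$. So $\Theta_v\ge\langle x_v,y_u\rangle-\frac12\|y_u\|^2+\frac12\|y_u-y_v\|^2$. Equivalently,
\begin{equation}\label{eq:pot}
\Theta_u-\Theta_v+\tfrac12\|y_u-y_v\|^2\le\langle y_u,x_u-x_v\rangle=\frac{d(u,v)}{\max\{1,\rho_u\}}=:s_{uv}.
\end{equation}
Let $s_e$ be the maximum of $s_{uv}$ over $\Te\times\He$. Then $\sum_ew_es_e\le\Lambda_1(x)$ and $\sum_ew_es_e^2\le4\Lambda_2(x)$.

Draw a standard Gaussian vector $z$ in the span of the $x_u$, and set
\[
h_u:=\langle z,y_u\rangle+K\Theta_u.
\]
Let $m$ be a median of $h$, and let $f$ be $h-m$ truncated to $[-1,1]$. Then $0$ is a median of $f$.

\emph{Denominator.} For a pair counted in~\eqref{eq:far}, $h_u-h_v$ is Gaussian with standard deviation at least $1/2$. Its density is at most $1$, so $|h_u-h_v|>1/4$ with probability at least $1/2$. The pairs with $|h_u-h_v|>1/4$ therefore have expected weight at least $1/20$. With probability at least $1/40$, they have weight at least $1/40$. Each such pair contains a vertex where $|f|>1/8$. On this event, $\|f\|_1\ge\|f\|_2^2\ge c$.

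\emph{Numerator.} Write $\langle z,y_u-y_v\rangle=Z_{uv}\|y_u-y_v\|$, where $Z_{uv}$ is a standard Gaussian, or zero if $y_u=y_v$. By~\eqref{eq:pot},
\[
h_u-h_v\le Z_{uv}\|y_u-y_v\|-\frac K2\|y_u-y_v\|^2+Ks_{uv}\le\frac{Z_{uv}^2}{2K}+Ks_{uv}.
\]
Let $\xi_e$ be the maximum of $Z_{uv}^2$ over $\Te\times\He$. Since also $\Delta_e(f)\le2$, we get
\begin{equation}\label{eq:edge}
[\Delta_e(f)]^+\le\frac{\xi_e}{2K}+\min\{2,Ks_e\}.
\end{equation}
For $p=1,2$, a union bound over at most $|e|^2$ Gaussians gives $\E\,\xi_e^p\le C\ln^p|e|\le C|e|(\ln^pr)/r$. By Markov's inequality, with probability at least $1-1/80$ we have $\sum_ew_e\xi_e^p\le C(\ln^pr)/r$ for both values of $p$.

Both events hold with probability at least $1/80$. Sum~\eqref{eq:edge} and its square over the edges, using $\min\{2,t\}^2\le\min\{t^2,2t\}$. The lemma now follows from parts (a) and (b) of Lemma~\ref{lem:level}.
\end{proof}

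For the bound in terms of $n$, we use the following form of the structure theorem of Arora, Rao and Vazirani~\cite{ARV09}.

\begin{theorem}[{Random Zero Sets~\cite[Theorem~3.1]{ALN08}}]\label{th:aln}
Suppose the squared distances between at most $n$ vectors $x_u$ satisfy the triangle inequality, and let $\tau>0$. One can sample in polynomial time a set $A$ of indices with the following property. Whenever $\|x_u-x_v\|^2\ge\tau$, with probability at least $c$ we have both $u\in A$ and $\min_{a\in A}\|x_a-x_v\|^2\ge c\tau/\sqrt{\log n}$.
\end{theorem}

\begin{lemma}[Rounding by Directed Distances]\label{lem:logn}
We can find in polynomial time, with probability at least $c$, a vector $f$ with $\Db(f)\le C\Lambda_2(x)\log n$.
\end{lemma}

\begin{proof}
Let $V_0:=\{u:\rho_u\le2\}$. By~\eqref{eq:conc}, $\omega(V_0)\ge0.99$. Projection is a contraction, so by~\eqref{eq:far} the pairs in $V_0^2$ with $\|x_u-x_v\|^2\ge1/4$ have weight at least $0.08$. Apply Theorem~\ref{th:aln} to $V_0$ with $\tau=1/4$. Let $B$ consist of the vertices of $V_0$ at squared distance at least $\alpha:=c/\sqrt{\log n}$ from $A$, where we may assume $\alpha\le1$. Then $\E[\omega(A)\omega(B)]\ge c$. So with constant probability both sets have weight at least $c$.

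Let $t$ be a median of $\rho$ on $A$. If at least half of the weight of $B$ has $\rho\le t$, put $A':=A\cap\{\rho\ge t\}$ and $B':=B\cap\{\rho\le t\}$. Otherwise put $A':=B\cap\{\rho>t\}$ and $B':=A\cap\{\rho\le t\}$. In both cases $\omega(A'),\omega(B')\ge c$, and $d(a,b)\ge\alpha/2$ for all $a\in A'$ and $b\in B'$. Define
\[
f_u:=\min\Big\{1,\ \min_{b\in B'}d(u,b)\Big\}.
\]
Then $f=0$ on $B'$ and $f\ge\alpha/2$ on $A'$, so $\Var(f)\ge c/\log n$.

We claim that $f_u-f_v\le4d(u,v)/\rho_u$ whenever $f_u>f_v$. The triangle inequality gives $f_u-f_v\le d(u,v)$, which suffices if $\rho_u\le4$. Suppose $\rho_u>4$. Since $f_v<1$, some $b\in B'$ has $d(v,b)<1$, and~\eqref{eq:d} gives $\rho_v^2\le\rho_b^2+1\le5$. Hence $d(u,v)/\rho_u\ge\rho_u-\rho_v\ge1\ge f_u-f_v$. This proves the claim, and so $\En_2(f)\le64\Lambda_2(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
The lower bounds are Lemma~\ref{lem:relax}. If $\phi_H=0$, a reachability computation finds a set of expansion zero, and hence a vector of ratio zero. So assume $\phi_H>0$.

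We first find an admissible $S$ with $\phi(S)\le4/r$. If some vertex $u$ has $\omega_u>1/2$, take $S=V\setminus\{u\}$, for which $\omega(S)\ge(r-1)w(E)$. Otherwise, adding vertices in decreasing order of weight gives $1/4\le\omega(S)\le1/2$, and $\phi(S)\le4w(E)\le4/r$. The indicator of $S$ or its negative has $\Db\le8/r$. This gives the terms $1/r$ in $\sA_r$ and $\sB_r$, and shows that $\Lambda_1,\Lambda_2\le8/r$.

For $p=1,2$, take $x$ attaining $\Lambda_p$, reversing $H$ if necessary. If $\Var(\rho)\ge1/200$, Lemma~\ref{lem:length} gives the bound $C\Lambda_p$. As $r\Lambda_p\le8$, this implies every claimed bound involving $\Lambda_p$.

Otherwise, for $p=2$ use Lemma~\ref{lem:logn}, and Lemma~\ref{lem:gauss} with $K^4=\ln^2r/(r\Lambda_2)$. For $p=1$ use Lemma~\ref{lem:gauss}, with $K^3=\ln^2r/(r\Lambda_1)$ for the vector and $K^2=\ln r/(r\Lambda_1)$ for the set. Here $\Lambda_p>0$, since otherwise letting $K\to\infty$ would give $\gamma_2=0$. Repeat each random procedure to amplify its success probability, and return the best vector (centered) and the best set.
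\end{proof}

\hd{Tightness of the Logarithm.}
On the undirected cube $\{0,1\}^k$, the vectors $x_u=\sqrt{2/k}\,u$ are feasible and have $\Lambda_2(x)\le1/(2k^2)$, while $\gamma_2=2/k$. So $\gamma_2/\Lambda_2$ can have order $\log n$.

\section{Optimality via a Reduction from Small-Set Expansion}\label{sec:hard}

We represent a regular weighted graph on a set $W$ by its symmetric stochastic matrix $G$. Let $\mu$ be the uniform distribution on $W$. Let $G(A,B):=\langle1_A,G1_B\rangle_\mu$, the probability that a random step starts in $A$ and ends in $B$.

\hd{The Small-Set Expansion Hypothesis~\cite{RS10}.}
For every $\eta>0$ there is $\delta>0$ such that it is NP-hard to distinguish the following two cases.
\begin{itemize}
\item \textsc{Yes}: some $U$ with $\mu(U)=\delta$ has $G(U,U)\ge(1-\eta)\delta$.
\item \textsc{No}: every $B$ with $\mu(B)=\delta$ has $G(B,B)\le\eta\delta$.
\end{itemize}
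We may assume that $\delta|W|\ge2$ is an integer. Then a set of measure at most $M\delta$ can be split into at most $\lceil4M\rceil$ parts of measure at most $\delta/2$. We may also assume $\delta\le2\eta$. Indeed, a random set of measure $\delta$ has $\E\,G(B,B)\ge\delta^2/2$, so otherwise there are no \textsc{No} instances.

Theorem~\ref{th:hard} will follow from the next lemma. Given $\eta_0$ and $\delta$, call $B\subseteq W$ a \emph{witness} if $\mu(B)\le\delta$ and $G(B,B)>\eta_0\mu(B)$.

\begin{lemma}[The Reduction]\label{lem:red}
Fix integers $r\ge3$ and $L\ge1$ and a rational $\eps\in(0,\frac12]$ with $\sigma:=\sqrt{\eps\ln r}\le1/L$. There is $\eta_0\in(0,1)$ such that the following holds for every fixed $\delta\le\eta_0$. From $G$ one can construct in polynomial time a directed hypergraph $H$, in which each edge has one tail vertex and $r-1$ other vertices as its head, with these properties.
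\begin{enumerate}
\item[(a)] If $G(U,U)\ge(1-\eta_0)\mu(U)$ for some $U$ with $0<\mu(U)\le\delta$, then $\gamma_2\le C\eps^2/r$ and $\phi_H\le C\eps/(Lr)$.
\item[(b)] From a vector $f$ with $\Db(f)<c\sigma^2/r$, or from an admissible $S$ with $\phi(S)<c\sigma/(Lr)$, one can compute a witness in polynomial time.
\end{enumerate}
\end{lemma}

\subsection{Construction and Completeness}

\noindent\textbf{Particles.}
Let $q:=\lceil1/(L\eps)\rceil$. Since $L\eps\le1$, we have $Lq\eps\le2$. A \emph{particle} is an element of $\Omega:=W\times\{0,\dots,q\}$, consisting of a position and an age. For $\ell\in\mathbb Z_L$, the random step $N_\ell$ acts on a particle as follows.
\begin{itemize}
\item With probability $\eps$ the particle is \emph{reborn}, with a uniformly random position and age $0$.
\item Otherwise it keeps its position. Its age $a$ becomes $\min\{a+1,q\}$ if $\ell=0$, and is unchanged if $\ell\ne0$.
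\end{itemize}
Apply these steps cyclically from time $-\infty$, and let $\pi_\ell=\mu\times\nu_\ell$ be the law of the particle just before a step $N_\ell$. Then $N_\ell$ takes $\pi_\ell$ to $\pi_{\ell+1}$. The numbers $\nu_\ell(a)$ are positive rationals depending only on $\eps$ and $L$; let $\nu_{\min}$ be the least of them. A particle that is not reborn for $Lq$ steps has age $q$, so
\[
\nu_\ell(q)\ge(1-\eps)^{Lq}\ge4^{-Lq\eps}\ge1/16.
\]

Put $\beta:=\eps^2/(4r)$, $R:=\lfloor1/(2\delta)\rfloor$ and $R_1:=\lceil\beta R\rceil$. We require $\eta_0\le\beta/4$. Then $R\ge1/(4\delta)\ge1/\beta$, and so $R_1\le2\beta R$.

\hd{Vertices and Edges.}
For $x\in\Omega^R$, let $[x]$ be the multiset of its entries. The vertices of $H$ are the triples $(\ell,[x],j)$, with \emph{layer} $\ell\in\mathbb Z_L$ and \emph{tag} $j\in\{1,\dots,r\}$. A random edge of \emph{type} $\ell$ is generated as follows.
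\begin{enumerate}
\item Draw $X\sim\pi_\ell^R$ and a uniform tag $j_0$. The tail is $\{(\ell,[X],j_0)\}$.
\item Independently for each tag $j$, obtain $Y^j$ by applying $N_\ell$ independently to every entry of $X$.
\item Obtain $Z^j$ from $Y^j$ as follows, with all choices independent. Move the position of each of the first $R-R_1$ particles by one step of $G$. Replace the last $R_1$ particles by fresh samples from $\pi_{\ell+1}$.
\item The head is $\{(\ell+1,[Z^j],j):j\ne j_0\}$.
\end{enumerate}
The weight of an edge of type $\ell$ is $\theta_\ell$ times its probability, where
\[
\theta_0:=1/L^2,\qquad\theta_\ell:=1/L\quad(\ell\ne0).
\]
Since $R$ is a constant, $H$ can be built in polynomial time.

Each $Y^j$ and $Z^j$ has law $\pi_{\ell+1}^R$. Hence, within layer $\ell$, the vertex weights are proportional to the law of $(\ell,[X],j_0)$. The total vertex weight is $\omega(V)=r\sum_\ell\theta_\ell\in[3r/4,r]$.

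\begin{proof}[Proof of Lemma~\ref{lem:red}(a)]
Let $g(\ell,[x],j)$ be $1/q$ times the largest age of a particle of $x$ with position in $U$, or $0$ if there is no such particle. Put $m:=R\mu(U)\le1/2$. In each layer, $g>0$ on at most an $m$ fraction of the weight, and $g=1$ on at least a $1-e^{-m/16}\ge m/32$ fraction. So $0$ is a median of $-g$, and $\|g\|_1\ge\|g\|_2^2\ge crm$.

For an edge $e$, the number $\Delta_e(-g)$ is the largest value of $g$ on the head minus its value on the tail. It is at most $1$. Call the generation of an edge \emph{bad} if step~3 moves a particle from outside $U$ into $U$, or creates a fresh particle in $U$. This has probability at most
\[
r\big(R\eta_0\mu(U)+R_1\mu(U)\big)\le rm(\eta_0+2\beta)\le m\eps^2.
\]
Otherwise, each particle of $Z^j$ that lies in $U$ and has positive age comes, without rebirth, from a particle of $X$ in $U$. So $\Delta_e(-g)\le0$ unless $\ell=0$ and $X$ has a particle in $U$. The latter event has probability at most $m$, and on it $\Delta_e(-g)\le1/q\le L\eps$. Therefore
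\[
\En_p(-g)\le mL^{-2}(L\eps)^p+m\eps^2\qquad(p=1,2).
\]
This is at most $2m\eps/L$ for $p=1$, and equals $2m\eps^2$ for $p=2$. Apply parts (a) and (b) of Lemma~\ref{lem:level} to $-g$.
\end{proof}

Part (b) of Lemma~\ref{lem:red} is proved in Section~\ref{sec:sound}.

\subsection{Proof of Theorem~\ref{th:hard}}

\noindent\textbf{Choosing the Parameters.}
Suppose first that $r\ge3$. Let $c_1\le1/2$ be a small absolute constant.

For the first task, choose $\eps$ so that $\sigma^2/(r\sB_r(\gamma,\vp))\in[c_1/2,c_1]$, and put $L:=\lfloor1/\sigma\rfloor\ge1/(2\sigma)$. Then
\[
\frac{\eps^2}r=\frac{\sigma^4}{r\ln^2r}\le c_1^2\gamma,\qquad
\frac\eps{Lr}\le\frac{2\sigma^3}{r\ln r}\le2c_1^{3/2}\vp.
\]
For the second task, choose $\eps$ so that $\sigma/(r\sA_r(\vp))\in[c_1/2,c_1]$, and put $L:=1$. Then $\eps\le c_1^2r\vp$.

In both cases, if $c_1$ is small, the conclusion of Lemma~\ref{lem:red}(a) implies the promise of the task. If the constant $c$ in the theorem is small, a solution of the task meets the hypothesis of Lemma~\ref{lem:red}(b).

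For $r=2$, use the construction for $r=3$ and replace each edge $(\{u\},\{v,v'\})$ by the arcs $(u,v)$ and $(u,v')$, each with the weight of that edge. Vertex weights, cut weights and $\En_2$ grow by factors in $[1,2]$. Hence $\Db$ and the expansion of each cut change by a factor of at most $2$. The functions $\sA_2,\sB_2$ agree with $\sA_3,\sB_3$ up to constant factors, so the same conclusion holds.

Thus an algorithm for either task finds a witness in every graph that satisfies the hypothesis of Lemma~\ref{lem:red}(a). Witnesses can be checked, so repetition makes its failure probability exponentially small.

\hd{Collecting Witnesses.}
Apply SSEH with $\eta:=\eta_0^2/1024$, so that $\delta\le\eta_0/4$. Given $G$, we maintain a set $B_*$, initially empty, with
\begin{equation}\label{eq:inv}
G(B_*,B_*)\ge\tfrac12\eta_0\,\mu(B_*).
\end{equation}
While $\mu(B_*)\le\eta_0\delta/8$, do the following. Let $G_*$ be $G$ with the rows and columns of $B_*$ set to zero. Let $b_u:=1-\sum_v(G_*)_{uv}\in[0,1]$. The mean $\bar b$ of these numbers is at most $2\mu(B_*)$. The matrix
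\[
G'_{uv}:=\frac{(G_*)_{uv}+(b_u+b_v)/|W|}{1+\bar b}
\]
is symmetric and stochastic. Run the algorithm on $G'$, and reject if it returns no witness. A witness $B$ for $G'$ satisfies
\[
\eta_0\mu(B)<G'(B,B)\le G(B\setminus B_*,B\setminus B_*)+2\delta\mu(B).
\]
So $B\setminus B_*$ is non-empty, and adding it to $B_*$ preserves~\eqref{eq:inv}. If the loop ends without rejecting, accept. There are at most $|W|$ rounds.

In the \textsc{Yes} case, every round has $G'(U,U)\ge G(U,U)-2\bar b\ge(1-\eta_0)\delta$. So we accept with high probability.

Conversely, if we accept, then $\mu(B_*)\le2\delta$ and $G(B_*,B_*)>\eta_0^2\delta/16=64\eta\delta$. Split $B_*$ into at most $8$ parts of measure at most $\delta/2$. In the \textsc{No} case, any two parts lie in a common set of measure $\delta$, which would give $G(B_*,B_*)\le64\eta\delta$. So we never accept a \textsc{No} instance. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$, a contradiction. \qed

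\hd{Hardness of Estimating the Value.}
SSEH is also stated with all sets of measure \emph{at most} $\delta$, as in~\cite{BBH12}. In that form a \textsc{No} instance has no witness at all. Under that form, Lemma~\ref{lem:red} shows directly that it is NP-hard to distinguish the promise of the first task from $\gamma_2>c\,\sB_r(\gamma,\vp)$, and the promise of the second from $\phi_H>c\,\sA_r(\vp)$.

\section{Soundness of the Reduction}\label{sec:sound}

This section proves Lemma~\ref{lem:red}(b).

\hd{Proof Strategy.}
We bound the probability that a whole head lies in a given set. Up to an error term made of third moments of martingale differences, this probability obeys a Gaussian bound. If there is no witness, the error is a small multiple of the variance. The resulting estimate therefore holds for sets of every size.

\hd{Notation.}
Fix a type $\ell$, and put $\pi:=\pi_{\ell+1}$ and $k:=r-1$. Means, variances and norms of functions of particles refer to the underlying probability measures. For $F:\Omega^R\to[0,1]$ and $Y\sim\pi^R$, let
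\[
F_i:=\E[F(Y)\mid Y_1,\dots,Y_i]-\E[F(Y)\mid Y_1,\dots,Y_{i-1}]
\]
be the $i$-th martingale difference. Let $(\sP F)(y):=\E[F(Z^j)\mid Y^j=y]$ be the averaging operator of step~3.

\subsection{Comparison with Gaussians}

\begin{lemma}[Stability]\label{lem:stab}
There are an absolute constant $c_0\in(0,1]$ and a number $C_0$ depending only on $r$ and $\eps$ such that every $F:\Omega^R\to[0,1]$ with mean $b$ satisfies
\[
\E\prod_{j=1}^kF(Y^j)\le b-2c_0\sigma\min\{b,1-b\}+C_0\sum_{i=1}^R\E|F_i|^3.
\]
\end{lemma}

\begin{proof}
\emph{Correlation in one coordinate.} Let $\alpha:\Omega\to\R$ have mean zero under $\pi$. Its expectation after one step is $N_\ell\alpha=(1-\eps)\,\alpha\circ\vartheta+\text{const}$, where $\vartheta$ is the update without rebirth. This function has mean zero under $\pi_\ell$, so
\[
\|N_\ell\alpha\|_2^2\le(1-\eps)^2\,\E_{\pi_\ell}(\alpha\circ\vartheta)^2\le(1-\eps)\|\alpha\|_2^2.
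\]
For $j\ne j'$, the particles $Y_i^j$ and $Y_i^{j'}$ are independent given $X_i$. Hence all mean-zero $\alpha,\alpha'$ satisfy
\begin{equation}\label{eq:corr}
\E[\alpha(Y_i^j)\alpha'(Y_i^{j'})]=\langle N_\ell\alpha,N_\ell\alpha'\rangle\le(1-\eps)\|\alpha\|_2\|\alpha'\|_2.
\end{equation}

\emph{The Gaussian function.} Let $\zeta_0,\dots,\zeta_k$ be independent standard Gaussians, and put $\Gamma_j:=\sqrt{1-\eps}\,\zeta_0+\sqrt\eps\,\zeta_j$. For $(b_1,\dots,b_k)\in(0,1)^k$, let $t_j$ be the standard Gaussian quantile of $b_j$, and let $n_j$ be the standard Gaussian density at $t_j$. Define
\[
J(b_1,\dots,b_k):=\Psi(t_1,\dots,t_k):=\Pr[\Gamma_j\le t_j\text{ for all }j].
\]
The function $J$ is smooth and increasing. Since the variables $\Gamma_{j'}-(1-\eps)\Gamma_j$ with $j'\ne j$ are jointly independent of $\Gamma_j$,
\begin{equation}\label{eq:J1}
\frac{\partial J}{\partial b_j}=\Pr\big[\Gamma_{j'}-(1-\eps)\Gamma_j\le t_{j'}-(1-\eps)t_j\text{ for all }j'\ne j\big].
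\end{equation}
Write $\Psi_{jj'}\ge0$ for the mixed partial derivatives of $\Psi$. The right side of~\eqref{eq:J1} depends only on the differences $t_{j'}-(1-\eps)t_j$. So the second derivatives of $J$ are
\[
J_{jj'}=\frac{\Psi_{jj'}}{n_jn_{j'}}\quad(j\ne j'),\qquad J_{jj}=-(1-\eps)\sum_{j'\ne j}\frac{\Psi_{jj'}}{n_j^2}\le0.
\]
For $a\in\R^k$ and $\hat a_j:=a_j/n_j$, this gives
\begin{equation}\label{eq:hess}
a^{\mathsf T}(\nabla^2J)a=\sum_{j<j'}\Psi_{jj'}\big(2\hat a_j\hat a_{j'}-(1-\eps)(\hat a_j^2+\hat a_{j'}^2)\big).
\end{equation}

\emph{The diagonal.} Let $I(b):=J(b,\dots,b)$. By~\eqref{eq:J1}, $I'$ is increasing, so $I$ is convex. It tends to $0$ and $1$ at the two endpoints. Also
\[
\tfrac12-I(\tfrac12)=\Pr\big[\Gamma_1\le0<\max_j\Gamma_j\big]\ge2c_0\sigma
\]
for an absolute constant $c_0$. To see this, consider the three independent events $\zeta_1\le0$, $\max_{2\le j\le k}\zeta_j\ge c\sqrt{\ln r}$, and $-c\sigma<\sqrt{1-\eps}\,\zeta_0\le0$, with the same small $c$. Together they imply $\Gamma_1\le0<\max_j\Gamma_j$. The first two have probability bounded below by an absolute constant. The third has probability of order $\sigma$, since $\sigma\le1$.

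For $\kappa\in(0,1/2)$, write $b^\kappa:=\kappa+(1-2\kappa)b$ and
\[
I_\kappa(b):=\frac{I(b^\kappa)-I(\kappa)}{I(1-\kappa)-I(\kappa)}.
\]
Fix $\kappa=\kappa(r,\eps)$ so small that $I_\kappa(1/2)\le1/2-c_0\sigma$. As $I_\kappa$ is convex, with $I_\kappa(0)=0$ and $I_\kappa(1)=1$,
\begin{equation}\label{eq:diag}
I_\kappa(b)\le b-2c_0\sigma\min\{b,1-b\}.
\end{equation}

\emph{Induction over coordinates.} Let $M_i\in[\kappa,1-\kappa]^k$ have $j$-th entry $(\E[F(Y^j)\mid Y_1^j,\dots,Y_i^j])^\kappa$. Condition on the first $i-1$ coordinates of all the $Y^j$. The $j$-th entry of $M_i-M_{i-1}$ is then a mean-zero function of $Y_i^j$. Expand $J$ around $M_{i-1}$. The linear term has mean zero. The quadratic term has non-positive mean, by~\eqref{eq:corr} and~\eqref{eq:hess}. The third derivatives of $J$ are bounded on $[\kappa,1-\kappa]^k$. Summing over $i$, we obtain
\[
\E J(M_R)\le I(b^\kappa)+C'\sum_i\E|F_i|^3,
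\]
where $C'$ depends only on $r$ and $\eps$.

Finally, $J$ is concave in each variable separately. So on $[\kappa,1-\kappa]^k$ it is at least the multilinear interpolation of its corner values. Every corner value is at least $I(\kappa)$, and the top one is $I(1-\kappa)$. Hence
\[
J(M_R)\ge I(\kappa)+\big(I(1-\kappa)-I(\kappa)\big)\prod_{j=1}^kF(Y^j).
\]
Combine the last two displays with~\eqref{eq:diag}.
\end{proof}

\begin{lemma}[Small Third Moments]\label{lem:third}
Let $\xi>0$, and let $\eta_0$ be small enough in terms of $\xi,r,\eps,L$. Let $F:\Omega^R\to[0,1]$ be invariant under permutations of the coordinates. Then either a witness can be computed from $F$ in polynomial time, or
\[
\sum_i\E|(\sP F)_i|^3\le\xi\,\Var(F).
\]
\end{lemma}

\begin{proof}
Put $K:=4/(\beta\nu_{\min})$, $\tau:=\xi\beta/4$ and $t:=\lceil8K/\tau^2\rceil$. We require $8t\eta_0/\tau^2\le\xi\beta/2$.

\emph{One coordinate.} Let $u:W\to[0,1]$ satisfy $\|u\|_2^2\le K\delta$. We show that either we find a witness, or
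\begin{equation}\label{eq:hyper}
\|Gu\|_3^3\le\xi\beta\|u\|_2^2.
\end{equation}
The set $B:=\{u>\tau\}\cup\{Gu>2\tau\}$ has $\mu(B)\le2\|u\|_2^2/\tau^2\le2K\delta/\tau^2$. Split it into at most $t$ parts of measure at most $\delta/2$, and test every union of one or two parts. If none is a witness, summing over pairs of parts gives $G(B,B)\le2t\eta_0\mu(B)$. At points where $Gu>2\tau$, we have $(Gu)^3\le Gu\le2(Gu-\tau)\le2G1_B$. Therefore
\[
\|Gu\|_3^3\le2\tau\|u\|_2^2+2G(B,B)\le(2\tau+8t\eta_0/\tau^2)\|u\|_2^2,
\]
which gives~\eqref{eq:hyper}.

\emph{Using symmetry.} We have $(\sP F)_i=0$ for $i>R-R_1$. Fix $i\le R-R_1$ and a prefix $z\in\Omega^{i-1}$. Let $v(z)\le1$ be the variance of $F$ given this prefix. By symmetry, the centered conditional expectation of $F$ given the prefix and any one remaining coordinate is the same function $F_i(z,\cdot)$ of that coordinate. These $R-i+1\ge R_1$ projections are orthogonal. Hence
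\[
\|F_i(z,\cdot)\|_2^2\le v(z)/R_1.
\]
For each age $a$, define $u_{z,a}:W\to[0,1]$ by $u_{z,a}(s):=|F_i(z,(s,a))|$. Since $R_1\ge\beta/(4\delta)$, we have $\|u_{z,a}\|_2^2\le1/(\nu_{\min}R_1)\le K\delta$. There are polynomially many such functions, and we run the test above on all of them. If no witness is found, they all satisfy~\eqref{eq:hyper}.

Step~3 acts independently on the coordinates and preserves $\pi$. So $(\sP F)_i$ is obtained from $F_i$ by applying $G$ to each of the first $i$ positions. Jensen's inequality in the first $i-1$ coordinates gives
\[
\E|(\sP F)_i|^3\le\E_z\sum_a\nu_{\ell+1}(a)\|Gu_{z,a}\|_3^3\le\frac{\xi\beta\,\E_zv(z)}{R_1}\le\frac{\xi\,\Var(F)}R.
\]
Sum over $i$.
\end{proof}

We now fix $\xi:=c_0\sigma/C_0$, and choose $\eta_0\le\beta/4$ as in Lemma~\ref{lem:third}. This choice does not depend on $\delta$.

\subsection{From One Layer to the Whole Hypergraph}

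For $S\subseteq V$, let $m_\ell(S)$ be the fraction of the weight of layer $\ell$ that lies in $S$. Let $p_\ell^\pm(S)$ be the probability that a random edge of type $\ell$ lies in $\partial^\pm S$.

\begin{lemma}[Isoperimetry across Layers]\label{lem:layers}
Given an admissible set $S$, either a witness can be computed in polynomial time, or for both signs
\begin{equation}\label{eq:layers}
\frac1L\sum_\ell p_\ell^\pm(S)\ge\frac{c_0\sigma}4\max_\ell m_\ell(S).
\end{equation}
\end{lemma}

\begin{proof}
Assume that the applications of Lemma~\ref{lem:third} below find no witness. First let $S$ be arbitrary, write $m_\ell:=m_\ell(S)$, and fix $\ell$. Let $F^{(j)}(x)$ be the indicator of $(\ell+1,[x],j)\in S$, and let $F:=\frac1r\sum_jF^{(j)}$. This function is permutation invariant and has mean $b=m_{\ell+1}$. Its variance is at most $\min\{b,1-b\}$.

Put $Q_j:=\E[F^{(j)}(Z^j)\mid X]$. By conditional independence and Maclaurin's inequality,
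\[
\Pr[\He\subseteq S]=\E\,\frac1r\sum_{j_0}\prod_{j\ne j_0}Q_j\le\E\Big(\frac1r\sum_jQ_j\Big)^k=\E\prod_{j=1}^k(\sP F)(Y^j).
\]
By Lemmas~\ref{lem:stab} and~\ref{lem:third}, this is at most $b-c_0\sigma\min\{b,1-b\}$. The tail lies in $S$ with probability $m_\ell$, so
\begin{equation}\label{eq:onelayer}
p_\ell^+(S)\ge m_\ell-m_{\ell+1}+c_0\sigma\min\{m_{\ell+1},1-m_{\ell+1}\}.
\end{equation}

Let $P:=\sum_\ell p_\ell^+(S)$. Let $m_{\max}$ and $m_{\min}$ be the extreme values of $m_\ell$, and put $m_*:=\min\{m_{\max},1-m_{\min}\}$. Summing~\eqref{eq:onelayer} along the cycle from a maximizing layer to a minimizing layer gives $P\ge m_{\max}-m_{\min}$. Hence $\min\{m_\ell,1-m_\ell\}\ge m_*-P$ for every $\ell$. Summing~\eqref{eq:onelayer} over the whole cycle now gives $P\ge c_0\sigma L(m_*-P)$. Since $c_0\sigma L\le1$, we obtain $P/L\ge c_0\sigma m_*/2$.

The number $m_*$ is unchanged when $S$ is replaced by its complement, so the same bound holds for $p_\ell^-$. If $S$ is admissible, then $m_{\min}\le1/2$, and so $m_*\ge m_{\max}/2$.
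\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}(b)]
Suppose we are given an admissible $S$ for which Lemma~\ref{lem:layers} finds no witness. We have $\theta_\ell\ge1/L^2$ and $\omega(S)\le r\max_\ell m_\ell(S)$. So~\eqref{eq:layers} gives $\phi(S)\ge c\sigma/(Lr)$.

Suppose instead that we are given $f$. Lemma~\ref{lem:level}(c) gives $g\ge0$ with admissible support, and a sign, such that
\[
\En:=\En_2(\pm g)\le\Db(f)\|g\|_2^2.
\]
Apply Lemma~\ref{lem:layers} to the at most $|V|$ non-empty sets $\{g^2>t\}$ with $t\ge0$, and suppose that no witness is found.

Let $M$ be the largest, over all layers, of the weighted average of $g^2$ on the layer. Then $\|g\|_2^2\le rM$. Write $\E_\ell$ for the expectation over an edge of type $\ell$. Let $\Delta_e:=[\Delta_e(\pm g)]^+$ and $\lambda_\ell:=\E_\ell\Delta_e^2$, so that $\En=\sum_\ell\theta_\ell\lambda_\ell$. If $u$ is the tail vertex of $e$, then for either sign
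\[
[\Delta_e(\pm g^2)]^+\le2g_u\Delta_e+\Delta_e^2.
\]
Integrate~\eqref{eq:layers} over $t$, and use Cauchy--Schwarz together with $\E_\ell g_u^2\le M$. This gives
\[
\frac{c_0\sigma M}4\le\frac1L\sum_\ell\E_\ell[\Delta_e(\pm g^2)]^+\le\frac1L\sum_\ell\big(2\sqrt{M\lambda_\ell}+\lambda_\ell\big).
\]
The weights satisfy $\sum_\ell1/(L^2\theta_\ell)\le2$, so $\frac1L\sum_\ell\sqrt{\lambda_\ell}\le\sqrt{2\En}$ by Cauchy--Schwarz. They also satisfy $1/L\le L\theta_\ell\le\theta_\ell/\sigma$, so $\frac1L\sum_\ell\lambda_\ell\le\En/\sigma$. Consequently
\[
\frac{c_0}4\le2\sqrt{\frac{2\En}{\sigma^2M}}+\frac{\En}{\sigma^2M}.
\]
Hence $\En\ge c\sigma^2M$, and $\Db(f)\ge c\sigma^2/r$.

Thus any set or vector below the stated thresholds yields a witness. This completes the proofs of Lemma~\ref{lem:red} and Theorem~\ref{th:hard}.
\end{proof}

\end{document}
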